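\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{porism}[theorem]{Porism}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\leb}{\lambda}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}[1]{{\upharpoonright}_{#1}}
\newcommand{\Tur}{\mathrm{T}}
\newcommand{\MLR}{\mathtt{MLR}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Higher randomness from van Lambalgen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
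We characterise $\Pi^1_1$-randomness without reference to tests. Consider any assignment of conull sets to Turing degrees which satisfies van Lambalgen's theorem and its countable form, and under which nothing hyperarithmetic in an oracle is random relative to it. We show that, under determinacy, such an assignment implies $\Pi^1_1$-randomness on a cone of oracles, and that $\Pi^1_1$-randomness is itself such an assignment. Arithmetic randomness and randomness over~$L$ are characterised in the same way. We also prove a form of Martin's conjecture for randomness: the notions which satisfy both forms of van Lambalgen's theorem and are given by $G_\delta$ tests are well-ordered by strength, up to an error of three jumps. Some error is unavoidable, since $\mathcal P(\w)/\mathrm{fin}$ embeds into those which lie between Martin-L\"of randomness and 2-randomness.
\end{abstract}

\maketitle

\section{Introduction}

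To define randomness for infinite binary sequences one fixes a countable family of null sets, the tests, and calls a sequence random if it lies in none of them. Different families give different notions, and this remains true when the tests come from effective descriptive set theory. Martin-L\"of proposed $\Delta^1_1$-randomness. Hjorth and Nies \cite{HN} studied $\Pi^1_1$-Martin-L\"of randomness, and also \emph{$\Pi^1_1$-randomness}, which means avoiding every null $\Pi^1_1$ set. Further notions lie between these two. Bienvenu, Greenberg and Monin \cite{BGM} showed that even the higher analogue of weak 2-randomness is strictly weaker than $\Pi^1_1$-randomness.

One would like to know which of these notions are canonical and which are artefacts of a choice of tests. The problem goes back to van Lambalgen \cite{vL}, who proposed to axiomatise the relation ``$X$ is random relative to~$A$''. Rute \cite{Rute} asks for an axiomatisation of randomness, and for a determination of the natural randomness notions.

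A common criterion is van Lambalgen's theorem: $X\oplus Y$ is random if and only if $X$ is random and $Y$ is random relative to~$X$. It holds for Martin-L\"of (ML) randomness, for $n$-randomness and for $\Pi^1_1$-randomness. It fails for $\Pi^1_1$-ML-randomness. In \cite{BGM} it is restored by relativising continuously, at the price that relative to oracles above Kleene's~$O$ the higher notion becomes ordinary ML-randomness. In this paper we take the theorem as an axiom and ask which notions can satisfy it. We will see that below $\Pi^1_1$-randomness a collapse of this kind always occurs.

\subsection{Randomness and independence}

We work in $\mathsf{ZF}+\mathsf{DC}$, and mark the statements which use the axiom of determinacy,~$\AD$. We write $X=^*Y$, and call $Y$ a \emph{variant} of~$X$, if the two differ in finitely many bits. Infinite joins are coded so that $\bigoplus_{n\ge 0}X_n=X_0\oplus\bigoplus_{n\ge 1}X_n$.

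\begin{definition}\label{def:vl}
A \emph{randomness notion} $\RR$ assigns to each $A\in2^\w$ a conull set $\RR^A\subseteq 2^\w$ which depends only on the Turing degree of~$A$. A sequence $\seq{X_n}$ is \emph{independent over~$A$} if $X_n\in\RR^{A\oplus X_0\oplus\cdots\oplus X_{n-1}}$ for all~$n$. We call $\RR$ a \emph{van Lambalgen notion} if for all $A$, $X$ and $Y$:
\begin{enumerate}
\item[(L1)] $X\oplus Y\in\RR^A$ if and only if $Y\oplus X\in\RR^A$;
\item[(L2)] $X\oplus Y\in\RR^A$ if and only if $X\in\RR^A$ and $Y\in\RR^{A\oplus X}$;
\item[(L3)] if $\seq{X_n}$ is independent over $A$, then there are $X_n^*=^*X_n$ such that $\bigoplus_nX^*_n\in\RR^A$.
\end{enumerate}
\end{definition}

Condition (L3) is the countable form of van Lambalgen's theorem. For ML-randomness it is due to Miyabe \cite{Miyabe}; see also \cite{BDHMS}.

The definition does not mention tests, and it places no definability restriction on~$\RR$. Our main theorem says that nevertheless, once the hyperarithmetic \emph{points} are excluded, so are all null $\Pi^1_1$ \emph{sets}. A \emph{cone} is a set of the form $\{A:A\ge_\Tur A_0\}$, and a set is \emph{cofinal} if it meets every cone. We say that $\RR$ \emph{implies $\Ss$ on a cone} if $\RR^A\subseteq\Ss^A$ for all $A$ in some cone.

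\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item $\Pi^1_1$-randomness is a van Lambalgen notion.
\item Let $\RR$ be a van Lambalgen notion. Suppose that for all $A$ in a cone, no element of $\RR^A$ is hyperarithmetic in~$A$. Then for cofinally many~$A$, every element of $\RR^A$ is $\Pi^1_1(A)$-random. Under $\AD$, $\RR$ implies $\Pi^1_1$-randomness on a cone.
\end{enumerate}
\end{theorem}

So $\Pi^1_1$-randomness is the weakest van Lambalgen notion which excludes the hyperarithmetic sequences. In particular it is the only one between $\Delta^1_1$-randomness and $\Pi^1_1$-randomness, up to agreement on a cone. The same phenomenon occurs at other levels.

\begin{theorem}[$\AD$]\label{thm:other}
On a cone, the weakest van Lambalgen notion which excludes the sequences arithmetic in the oracle is arithmetic randomness. The weakest one which excludes the $\Delta^1_2(A)$ sequences is randomness over $L[A]$.
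\end{theorem}

\subsection{The order of the van Lambalgen notions}

The familiar notions are not linearly ordered; for example, weak 2-randomness and Demuth randomness are incomparable. For the Turing degrees, Martin's conjecture explains the linearity of the natural examples by comparing operators on a cone. Steel \cite{Steel} and Slaman and Steel \cite{SS} proved it for uniformly invariant operators; see \cite{MSS,LS} for further cases. We obtain an approximate analogue for randomness, in which van Lambalgen's theorem replaces uniformity.

A notion $\RR$ is \emph{tame} if the complement of each $\RR^A$ is a countable union of $G_\delta$ sets. Every notion mentioned above is tame. For $\Pi^1_1$-randomness this is a theorem of Monin \cite{Monin}. A \emph{jump operator} is a function $J\colon2^\w\to2^\w$ such that $J(B)\ge_\Tur B$ for all~$B$, and such that for some $u\colon\w\to\w$, $C=\Phi_e(B)$ implies $J(C)=\Phi_{u(e)}(J(B))$. Examples are the identity, the countable iterates of the Turing jump, and the hyperjump. We write $\MLR^C$ for the set of sequences which are ML-random relative to~$C$.

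\begin{theorem}[$\AD$]\label{thm:jump}
Let $\RR$ be a tame van Lambalgen notion and let $J$ be a jump operator. Then either $\RR^A\subseteq\MLR^{J(A)}$ on a cone, or $\MLR^{J(A)''}\subseteq\RR^A$ on a cone.
\end{theorem}

\begin{corollary}[$\AD$]\label{cor:rank}
Each tame van Lambalgen notion $\RR$ has a rank $\rho(\RR)$, which is an ordinal or~$\infty$, with the following properties (here $\infty+3=\infty$).
\begin{enumerate}
\item If $\Ss$ implies $\RR$ on a cone, then $\rho(\RR)\le\rho(\Ss)$.
\item If $\rho(\RR)+3\le\rho(\Ss)$, then $\Ss$ implies $\RR$ on a cone.
\end{enumerate}
\end{corollary}

The next corollary describes the collapse mentioned above.

\begin{corollary}[$\AD$]\label{cor:gap}
Suppose that a tame van Lambalgen notion $\RR$ does not imply $\Pi^1_1$-randomness on a cone. Then there is a countable ordinal $\alpha$ such that on a cone,
\[ \MLR^{A^{(\alpha+2)}}\subseteq\RR^A\subseteq\bigcap_{\beta<\alpha}\MLR^{A^{(\beta)}}. \]
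\end{corollary}

An exact well-ordering is too much to ask for.

\begin{theorem}\label{thm:embed}
There are tame van Lambalgen notions $\RR_a$, for $a\subseteq\w$, lying between 2-randomness and ML-randomness, such that $\RR_a$ implies $\RR_b$ on a cone if and only if $a\setminus b$ is finite.
\end{theorem}

The closest precedent for Theorem~\ref{thm:embed} is the theorem of Diamondstone, Greenberg and Turetsky \cite{DGT} that Demuth randomness satisfies van Lambalgen's theorem under a partial relativisation.

\subsection{The limits of the method}

Our upper and lower bounds hold on a cone, and say nothing about a particular oracle such as~$\emptyset$. The proofs depend on (L3), and we do not know whether the theorems survive without it. We also do not know whether the second alternative of Theorem~\ref{thm:jump} can be improved to $\MLR^{J(A)}\subseteq\RR^A$. That would replace $3$ by~$1$ in Corollary~\ref{cor:rank}.

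\section{Coding into independent sequences}

Van Lambalgen's theorem fails for $\Pi^1_1$-ML-randomness because the Ku\v cera--G\'acs method codes arbitrary information into a random sequence. That method needs a description of the tests, and for an abstract notion we have none. We code instead by the \emph{types} of the columns of a join. If a notion admits random sequences of two types, and finite changes preserve the types, then (L3) lets us arrange them in any pattern.

Call $P\subseteq2^\w\times2^\w$ a \emph{tail set} if it is invariant under finite changes in each coordinate. Let $P^B=\{Y:(B,Y)\in P\}$. We say that $P$ \emph{splits $\RR$ above~$A$} if for every $B\ge_\Tur A$, the set $\RR^B$ meets both $P^B$ and its complement. A set $Z\subseteq\w$ is \emph{$P$-coded by~$B$} if there is a uniformly $B$-computable sequence of pairs $(C_n,D_n)$ such that for all~$n$,
\[ n\in Z\iff (C_{2n},D_{2n})\in P\iff (C_{2n+1},D_{2n+1})\notin P. \]

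\begin{lemma}\label{lem:coding}
Let $\RR$ be a van Lambalgen notion, and let $P$ be a tail set which splits $\RR$ above~$A$.
\begin{enumerate}
\item For every $Z$ there is some $X\in\RR^A$ such that $Z$ is $P$-coded by $A\oplus X$.
\item There are $X\in\RR^A$ and $Y\in\RR^{A\oplus X}$ such that some variant of $Y$ is $P$-coded by $A\oplus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a binary tree of oracles. Let $B_{\seq{}}=A$. Given $B_\s\ge_\Tur A$, choose
\[ X_{\s0}\in\RR^{B_\s}\setminus P^{B_\s}\qquad\text{and}\qquad X_{\s1}\in\RR^{B_\s}\cap P^{B_\s}, \]
and let $B_{\s i}=B_\s\oplus X_{\s i}$. For a set $Z$, let $\hat Z=Z\oplus(\w\setminus Z)$ and $X^Z_n=X_{\hat Z\rest{n+1}}$. The sequence $\seq{X_n^Z}$ is independent over~$A$.

We claim that if $D_n=^*X^Z_n$ for all $n$, and $X=\bigoplus_nD_n$, then $Z$ is $P$-coded by $A\oplus X$. Let $C_0=A$ and $C_{n+1}=C_n\oplus D_n$. The pairs $(C_n,D_n)$ are uniformly computable from $A\oplus X$. By induction, $C_n=^*B_{\hat Z\rest n}$. Since $P$ is a tail set, $(C_n,D_n)\in P$ if and only if $\hat Z(n)=1$. This proves the claim, and (1) follows from (L3).

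For (2) we let the path be random over the whole tree. There are countably many oracles $B_\s$, so we can choose $Z\in\bigcap_\s\RR^{B_\s}$. Fix $n$ and let $B=B_{\hat Z\rest n}$. Then $X^Z_n\in\RR^B$ and $Z\in\RR^{B\oplus X_n^Z}$. By (L1) and (L2), $X^Z_n\in\RR^{B\oplus Z}$. Also $Z\in\RR^A$. Hence the sequence
\[ Z,\ X^Z_0,\ X^Z_1,\ \dots \]
is independent over~$A$. By (L3) there are $Y=^*Z$ and $D_n=^*X_n^Z$ such that $Y\oplus X\in\RR^A$, where $X=\bigoplus_nD_n$. By (L1) and (L2), $X\in\RR^A$ and $Y\in\RR^{A\oplus X}$. By the claim, $Z$ is $P$-coded by $A\oplus X$.
\end{proof}

There is a largest null $\Pi^1_1(B)$ set, uniformly in $B$ (Kechris \cite{Kechris}; Hjorth and Nies \cite{HN}). That is, the relation ``$Y$ is $\Pi^1_1(B)$-random'' is $\Sigma^1_1$.

We use two theorems of Martin, both under $\AD$; see \cite{MSS} or \cite{LS}. The \emph{cone theorem} says that a cofinal set which is closed under $\equiv_\Tur$ contains a cone. The \emph{pointed tree theorem} says that if a countable union of sets is cofinal, then one of the sets contains all paths of some perfect tree~$T$ which is computable from each of its paths. For such a tree, let $T(B)$ be the path which follows the bits of $B$ at the branching nodes. The map $B\mapsto T(B)$ is $T$-computable, and $T(B)\equiv_\Tur B$ whenever $B\ge_\Tur T$.

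\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $P$ be the set of pairs $(B,Y)$ such that $Y$ is not $\Pi^1_1(B)$-random. This is a $\Pi^1_1$ tail set with null sections. Suppose that the first conclusion fails. Then $P$ splits $\RR$ above some~$A$, which we may take in the cone given by the hypothesis. Lemma~\ref{lem:coding}(2) gives $B\ge_\Tur A$ and $Y\in\RR^B$ such that a variant $Z$ of $Y$ is $P$-coded by~$B$. Both $Z$ and its complement are $\Pi^1_1(B)$. So $Y$ is hyperarithmetic in~$B$, contrary to the hypothesis. The second conclusion follows by the cone theorem.
\end{proof}

With determinacy we do not need a largest null set.

\begin{theorem}[$\AD$]\label{thm:gamma}
Let $\Gamma$ be one of the classes $\Sigma^0_n$, $\Sigma^1_n$, $\Pi^1_n$, where $n\ge1$, and let $\Delta$ be the corresponding class $\Delta^0_n$ or $\Delta^1_n$. Let $\RR$ be a van Lambalgen notion such that on a cone, $\RR^B$ has no $\Delta(B)$ element. Then on a cone, $\RR^B$ is disjoint from every null $\Gamma(B)$ set.
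\end{theorem}

\begin{proof}
Let $\seq{U_e^B}$ list the $\Gamma(B)$ subsets of $2^\w$, so that the relation $Y\in U_e^B$ is in~$\Gamma$. Suppose that the conclusion fails. The pointed tree theorem gives an index $e$ and a tree $T$ such that for every path $B$ of~$T$, the set $U_e^B$ is null and meets~$\RR^B$. Let
\[ P=\bigl\{(B,Y):(\exists B^*=^*B)(\exists Y^*=^*Y)\ Y^*\in U_e^{T(B^*)}\bigr\}. \]
This is a $\Gamma(T)$ tail set with null sections. If $B\ge_\Tur T$ then $\RR^B=\RR^{T(B)}$, so $\RR^B$ meets~$P^B$. Hence $P$ splits $\RR$ above every $A\ge_\Tur T$. A set which is $P$-coded by an oracle $B\ge_\Tur T$ is $\Delta(B)$. By Lemma~\ref{lem:coding}(2), $\RR^B$ has a $\Delta(B)$ element for cofinally many~$B$, a contradiction.
\end{proof}

\begin{porism}
The only property of measure used in this proof is that the null sets form a proper $\sigma$-ideal which is invariant under finite changes. So Theorem~\ref{thm:gamma} remains true if the sets $\RR^A$ are comeagre and ``null'' is replaced by ``meagre''.
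\end{porism}

\section{The weakest notions}

It remains to show that the bounds are attained. For $Q\subseteq2^\w$ and a tuple $\bar Y=(Y_0,\dots,Y_{n-1})$ we write
\[ \bar Y*W=Y_0\oplus(Y_1\oplus\cdots(Y_{n-1}\oplus W)\cdots)\qquad\text{and}\qquad Q[\bar Y]=\{W:\bar Y*W\in Q\}. \]
Let $\leb$ be Lebesgue measure. For measurable $Q$, Fubini's theorem gives $\leb(Q[\bar Y])=\int\leb(Q[\bar Y,Y])\,dY$. We abbreviate $(X^*_0,\dots,X^*_{n-1})$ to $X^*_{<n}$. For any sequences $W_n$, the points $X^*_{<n}*W_n$ converge to $\bigoplus_nX^*_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Condition (L1) is clear. Condition (L2) is the relativised form of a theorem of Hjorth and Nies \cite{HN}. For (L3) we use the theorem of Sacks and Tanaka that if $Q$ is a $\Sigma^1_1(B)$ subset of the plane, then the set of points at which the section of $Q$ has positive measure is $\Sigma^1_1(B)$; see \cite{Kechris,Sacks}.

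Let $\seq{X_n}$ be independent over~$A$. The set of $\Pi^1_1(A)$-random sequences is the projection of $[T]$, for some $A$-computable tree $T$ on $2\times\w$. For $(\s,u)\in T$, let
\[ Q(\s,u)=\{X\succ\s:(\exists f\succ u)\ (X,f)\in[T]\}. \]
We choose variants $X^*_n$ of $X_n$, and an increasing sequence of nodes $(\s_n,u_n)\in T$ of length~$n$, such that $Q(\s_n,u_n)[X^*_{<n}]$ has positive measure. This holds for $n=0$.

Suppose that it holds for $n$, and let $B=A\oplus X_0\oplus\cdots\oplus X_{n-1}$. The set
\[ G=\bigl\{Y:\leb\bigl(Q(\s_n,u_n)[X^*_{<n},Y]\bigr)>0\bigr\} \]
is $\Sigma^1_1(B)$ and has positive measure. Its closure under finite changes is $\Sigma^1_1(B)$, and is conull by Kolmogorov's zero-one law. So this closure contains the $\Pi^1_1(B)$-random sequence~$X_n$. Choose a variant $X_n^*\in G$. The set $Q(\s_n,u_n)$ is the union of the countably many sets $Q(\s,u)$ for which $(\s,u)$ is an immediate extension of $(\s_n,u_n)$ in~$T$. One of these has a section of positive measure at $X^*_{<n+1}$, and this gives $(\s_{n+1},u_{n+1})$.

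Let $X=\bigoplus_nX_n^*$. For each $n\ge m$, some point $X^*_{<n}*W$ extends $\s_m$. Hence $X$ extends~$\s_m$. So $(X,\bigcup_nu_n)\in[T]$, and $X$ is $\Pi^1_1(A)$-random.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Let $\mathcal B^A$ be either the family of sets arithmetic in~$A$, or the family of Borel sets with codes in $L[A]$. In both cases it is countable; in the second case this uses~$\AD$. Let $\RR^A$ be the set of sequences which avoid all null sets in~$\mathcal B^A$. In the first case $\RR^A$ has no element arithmetic in~$A$. In the second it has no $\Delta^1_2(A)$ element, since these lie in $L[A]$.

Conditions (L1) and (L2) are known. For arithmetic randomness they follow from van Lambalgen's theorem for $n$-randomness \cite{DH}. For $L[A]$ they are the product lemma for random forcing \cite{Jech}.

For (L3), let $\seq{X_n}$ be independent over~$A$. Every null set in $\mathcal B^A$ is contained in a null set in $\mathcal B^A$ whose complement is a countable union of closed sets from~$\mathcal B^A$. List the null sets of this kind as $\seq{N_n}$. For any variants $X^*_i$ of the $X_i$, every section $N_m[X^*_{<n}]$ is null. This follows by induction on~$n$: the set of $Y$ for which $N_m[X^*_{<n},Y]$ is not null is a null set in $\mathcal B^{A\oplus X_0\oplus\cdots\oplus X_{n-1}}$, so it contains no variant of~$X_n$.

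We choose variants $X_n^*$ and decreasing closed sets $Q_n\in\mathcal B^A$ such that $Q_n[X^*_{<n}]$ has positive measure. Let $Q_0=2^\w$. As in the previous proof, the zero-one law gives a variant $X^*_n$ for which $Q_n[X^*_{<n+1}]$ has positive measure. Since $N_n[X^*_{<n+1}]$ is null, there is a closed $F\in\mathcal B^A$, disjoint from $N_n$, such that $(Q_n\cap F)[X^*_{<n+1}]$ has positive measure. Let $Q_{n+1}=Q_n\cap F$. The join of the $X_n^*$ lies in every $Q_n$, and so in~$\RR^A$.

Minimality follows from Theorem~\ref{thm:gamma}. In the first case we apply it to each $\Sigma^0_n$ and intersect the cones. In the second we apply it to $\Sigma^1_2$, since the sequences which are not random over $L[A]$ form a null $\Sigma^1_2(A)$ set.
\end{proof}

\section{Comparison with jump operators}

We now use the first part of Lemma~\ref{lem:coding}. The information which we code is a description of the notion itself.

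\begin{lemma}\label{lem:self}
Let $\RR$ be a tame van Lambalgen notion, and let $P$ be a tail set which splits $\RR$ above~$A$. Then there are $B\ge_\Tur A$ and a set $Z$, which is $P$-coded by~$B$, such that $\MLR^{(Z\oplus B)'}\subseteq\RR^B$.
\end{lemma}

\begin{proof}
Choose $Z$ such that $\RR^A$ is $\Pi^0_3(Z)$. By Lemma~\ref{lem:coding}(1) there is some $X\in\RR^A$ such that $Z$ is $P$-coded by $B=A\oplus X$. By (L2), $\RR^B=\{Y:X\oplus Y\in\RR^A\}$. So $\RR^B$ is a conull $\Pi^0_3(Z\oplus B)$ set, and its complement is a union of null $\Pi^0_2(Z\oplus B)$ sets. Every sequence which is 2-random relative to $Z\oplus B$ avoids these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $u$ witness that $J$ is a jump operator, and let $P=\{(B,Y):Y\notin\MLR^{J(B)}\}$. This is a tail set with null sections. Suppose that the first alternative fails. By the cone theorem, $P$ splits $\RR$ above every $A$ in some cone. We may assume that every such $A$ computes~$u$.

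Let $Z$ be $P$-coded by an oracle $B$ in this cone, by means of pairs $(C_n,D_n)$. Since $u\le_\Tur B\le_\Tur J(B)$, the pairs $(J(C_n),D_n)$ are uniformly computable from $J(B)$. The relation $D\notin\MLR^E$ is $\Pi^0_2$, because there is a universal oracle ML-test. So $Z$ and its complement are both $\Pi^0_2(J(B))$, and hence $Z\oplus B\le_\Tur J(B)'$.

By Lemma~\ref{lem:self}, $\MLR^{J(B)''}\subseteq\RR^B$ for cofinally many~$B$. The cone theorem gives the second alternative.
\end{proof}

Steel \cite{Steel} proved under $\AD$ that the uniformly degree invariant functions above the identity are prewellordered by Turing reducibility on a cone, and that the successor of $J$ is $B\mapsto J(B)'$. The jump operators are among these functions, and they are closed under this successor. So they too are prewellordered, with the same successor.

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $\rho(\RR)$ be the least rank of a jump operator $J$ such that $\RR$ does not imply $\MLR^{J(\cdot)}$ on a cone. If there is no such operator, let $\rho(\RR)=\infty$. Property (1) is immediate.

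For (2), suppose first that $\rho(\RR)$ is an ordinal, witnessed by~$J$. The operator $B\mapsto J(B)''$ has rank $\rho(\RR)+2<\rho(\Ss)$. With Theorem~\ref{thm:jump} this gives $\Ss^B\subseteq\MLR^{J(B)''}\subseteq\RR^B$ on a cone.

If $\rho(\RR)=\infty$ then $\rho(\Ss)=\infty$. Suppose that $\Ss$ does not imply $\RR$ on a cone. Let $P$ be the set of pairs $(B,Y)$ such that some variant of $Y$ is not in~$\RR^B$. This tail set has null sections, and by the cone theorem it splits $\Ss$ above every oracle in a cone. Define a jump operator by
\[ J(B)=B\oplus\bigl\{\seq{i,j}:\Phi_i(B),\Phi_j(B)\text{ are total and }(\Phi_i(B),\Phi_j(B))\in P\bigr\}. \]
Every set which is $P$-coded by $B$ is computable from $J(B)$. By Lemma~\ref{lem:self}, $\MLR^{J(B)'}\subseteq\Ss^B$ for cofinally many~$B$. For these $B$ we have $\Ss^B\not\subseteq\MLR^{J(B)''}$. This contradicts $\rho(\Ss)=\infty$.
\end{proof}

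\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By Theorem~\ref{thm:main}, for cofinally many $B$ the set $\RR^B$ has an element which is hyperarithmetic in~$B$. The pointed tree theorem gives an index $e$ and a tree $T$ such that for every path $B$ of~$T$, $\Phi_e(B)$ is a well-ordering, and the iteration of the jump of $B$ along it computes an element of~$\RR^B$. These well-orderings form an analytic set. So their order types are bounded by a countable ordinal~$\gamma$, and $\RR^B\not\subseteq\MLR^{B^{(\gamma)}}$ on a cone.

Let $\alpha\le\gamma$ be least such that $\RR^B\not\subseteq\MLR^{B^{(\alpha)}}$ on a cone. The second inclusion follows from the cone theorem and the minimality of~$\alpha$. The first follows from Theorem~\ref{thm:jump}, applied to $J(B)=(w\oplus B)^{(\alpha)}$, where the jump is iterated along a fixed code $w$ for~$\alpha$.
\end{proof}

\section{Between two consecutive levels}

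An ML-random sequence is 2-random if and only if it is random relative to Chaitin's~$\Omega$; compare the characterisation by lowness for $\Omega$ due to Nies, Stephan and Terwijn \cite{NST}. We interpolate between the two notions. We reveal $\Omega$ one bit at a time, and bound the rate at which the randomness deficiency may grow.

\subsection{Deficiency relative to initial segments of $\Omega$}

We use integral tests; see \cite{BGHRS}. There are functions $t^A_u\colon2^\w\to[1/2,\infty]$ of integral at most~$1$, lower semicomputable uniformly in the oracle $A$ and the finite string~$u$, which are universal in the following sense.
\begin{enumerate}
\item[(U)] Let $s_{u,j}\colon2^\w\to[0,\infty]$, for strings $u$ and $j<\w$, be uniformly $A$-lower semicomputable. Then there is a constant $c$ such that $s_{u,j}\le c\,4^jt^A_u$ whenever $\int s_{u,j}\le2^j$.
\end{enumerate}
To get (U) from the usual universality, stop the enumeration of $2^{-j}s_{u,j}$ before its integral exceeds~$1$, and sum over $j$ with weights $2^{-j-1}$. We often use the following special case.
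\begin{enumerate}
\item[(U$'$)] Suppose that $B\le_\Tur A$, and that strings $v_k$ can be computed uniformly from $A$, from strings $u_k$, and from a bounded number of advice bits. Then $t^B_{v_k}\le c\,t^A_{u_k}$ for some $c$ and all~$k$.
\end{enumerate}

Let $\Omega^A$ be the halting probability of a universal prefix-free oracle machine. It is $A$-ML-random, and is $A$-left-c.e.\ uniformly in~$A$. It is also Solovay complete \cite{DH}. That is, if $\seq{\beta_s}$ is a nondecreasing $A$-computable sequence of rationals with limit~$\beta$, then there is a constant $c$ such that from $A$ and $\Omega^A\rest k$ we can compute a stage $s$ with $\beta-\beta_s\le2^{c-k}$. Let
\[ d^A_k(X)=\log_2t^A_{\Omega^A\rest k}(X). \]
For each $k$, this is finite if and only if $X\in\MLR^A$.

\begin{definition}
A \emph{gauge} is a nondecreasing function $\psi\colon\w\to\w$ such that $\psi(k)\le k$, $\psi(2k)=O(\psi(k))$ and $\log k=o(\psi(k))$. For a gauge $\psi$, let
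\[ \RR_\psi^A=\{X:d^A_k(X)=o(\psi(k))\}. \]
\end{definition}

\begin{lemma}\label{lem:omega}\
\begin{enumerate}
\item If $B\le_\Tur A$, then $\Omega^B\rest k$ can be computed uniformly from $A$, $\Omega^A\rest k$ and boundedly many advice bits.
\item If $d_k^A(X)=o(k)$, then $\Omega^{A\oplus X}\rest k$ can be computed uniformly from $A\oplus X$, $\Omega^A\rest{2k}$ and boundedly many advice bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Solovay completeness, applied to $\beta=\Omega^B$.

For (2), apply Solovay completeness to $\beta_s=\int\Omega_s^{A\oplus Y}\,dY$, where the stage $s$ approximation $\Omega_s$ reads at most $s$ bits of its oracle. From $A$ and $\Omega^A\rest{2k}$ we compute a stage $s$ such that the function
\[ Y\mapsto2^{2k-c}\bigl(\Omega^{A\oplus Y}-\Omega^{A\oplus Y}_s\bigr) \]
has integral at most~$1$. By (U),
\[ \Omega^{A\oplus X}-\Omega_s^{A\oplus X}\le2^{d^A_{2k}(X)-2k+O(1)}=O(2^{-k}). \]
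This leaves boundedly many candidates for $\Omega^{A\oplus X}\rest k$.
\end{proof}

\begin{proposition}\label{prop:finite}
For every gauge $\psi$, $\RR_\psi$ is a tame randomness notion which satisfies \textup{(L1)} and \textup{(L2)}. Further, $\MLR^{A'}\subseteq\RR_\psi^A\subseteq\MLR^A$.
\end{proposition}

\begin{proof}
If $B\le_\Tur A$ then $d^B_k\le d^A_k+O(1)$, by Lemma~\ref{lem:omega}(1) and (U$'$). So $\RR^A_\psi$ depends only on the degree of~$A$. The function $\sum_k(k+2)^{-2}t^A_{\Omega^A\rest k}$ is integrable and $A'$-lower semicomputable. So $d^A_k(X)=O(\log k)$ for every $X\in\MLR^{A'}$. This gives the first inclusion, and the second is clear. Tameness holds because the sets $\{X:d_k^A(X)\le q\}$ are closed. A computable measure-preserving homeomorphism changes $d_k^A$ by $O(1)$, which gives (L1).

For (L2) we may assume that $X\in\MLR^A$, as otherwise both sides fail. There is a constant~$c$, independent of~$u$, such that
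\begin{equation}\label{eq:product}
c^{-1}\,t^A_u(X)\,t_u^{A\oplus X}(Y)\ \le\ t^A_u(X\oplus Y)\ \le\ c\,t^A_u(X)^2\,t_u^{A\oplus X}(Y).
\end{equation}
The first inequality is (U), since the product on the left has integral at most~$1$ as a function of $X\oplus Y$. For the second, (U) shows that $\int t^A_u(X\oplus W)\,dW=O(t^A_u(X))$. Now apply (U) relative to $A\oplus X$ to the functions $W\mapsto t^A_u(X\oplus W)$, taking $2^j=O(t^A_u(X))$.

Let $e_k=\log_2t^{A\oplus X}_{\Omega^A\rest k}(Y)$. By \eqref{eq:product}, $X\oplus Y\in\RR^A_\psi$ if and only if $X\in\RR_\psi^A$ and $e_k=o(\psi(k))$. Suppose that $X\in\RR^A_\psi$. Lemma~\ref{lem:omega} and (U$'$) give
\[ e_k-O(1)\le d_k^{A\oplus X}(Y)\le e_{2k}+O(1). \]
Since $\psi(2k)=O(\psi(k))$, we have $e_k=o(\psi(k))$ if and only if $Y\in\RR_\psi^{A\oplus X}$.
\end{proof}

\subsection{Countable joins}

We adapt the proof of Miyabe's theorem given in \cite{BDHMS}. It rests on the following form of a theorem of Ku\v cera, proved in the same paper: if $U$ is a $\Sigma^0_1(B)$ set of measure less than~$1$, then every $B$-ML-random sequence has a variant outside~$U$. The new difficulty is that we must pass infinitely many tests which are not given uniformly.

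For a function $h\ge0$, let $E_mh(Y)$ be the average of $h$ over the $2^m$ sequences which agree with $Y$ from position $m$ onwards. Let $Mh=\sup_mE_mh$. The functions $E_mh$ form a reverse martingale, so Doob's inequality gives $\leb\{Mh>q\}\le q^{-1}\int h$. Integrating this bound gives $\int\sqrt{Mh}\le2\sqrt{\int h}$.

\begin{proposition}\label{prop:countable}
For every gauge $\psi$, $\RR_\psi$ satisfies \textup{(L3)}.
\end{proposition}

\begin{proof}
Let $\seq{X_n}$ be independent over~$A$. For a tuple $\bar Y$, let
\[ \tau_k(\bar Y)=\int t^A_{\Omega^A\rest k}(\bar Y*W)\,dW. \]
We choose variants $X^*_n$ and functions $g_n\colon\w\to\w$ with $g_n=o(\psi)$ and $g_n\le2^{-n}\psi$. Writing $w_{n,k}=(k+2)^{-2}\,2^{-g_0(k)-\cdots-g_{n-1}(k)}$, we maintain
\begin{equation}\label{eq:weights}
\sum_kw_{n,k}\,\tau_k(X^*_{<n})<1.
\end{equation}
This holds for $n=0$.

Suppose that it holds for~$n$, and let $q<1$ be a rational which exceeds the sum. Let $B=A\oplus X_0\oplus\cdots\oplus X_{n-1}$, and let $h_k(Y)=\tau_k(X^*_{<n},Y)$. The function $\sqrt{Mh_k}$ is $B$-lower semicomputable, uniformly in $\Omega^A\rest k$. Its integral is at most $2w_{n,k}^{-1/2}=2^{o(\psi(k))}$. By (U), (U$'$) and Lemma~\ref{lem:omega}(1),
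\[ \log_2Mh_k(X_n)\le2d^B_k(X_n)+o(\psi(k))=o(\psi(k)). \]
So there is a function $g\colon\w\to\w$ such that $g=o(\psi)$ and $2^{-g(k)}Mh_k(X_n)\le1$ for all~$k$. Choose $K$ so large that $g(k)\le2^{-n}\psi(k)$ for all $k\ge K$, and that $\sum_{k\ge K}(k+2)^{-2}<1-q$. Let $g_n(k)=g(k)$ for $k\ge K$, and $g_n(k)=0$ for $k<K$. Then for every~$m$,
\begin{equation}\label{eq:tail}
\sum_{k\ge K}w_{n+1,k}\,E_mh_k(X_n)<1-q.
\end{equation}

The finite sum $h=\sum_{k<K}w_{n+1,k}h_k$ is $B$-lower semicomputable, and $\int h<q$. So $\{Mh>q\}$ is a $\Sigma^0_1(B)$ set of measure less than~$1$, and some variant $Y$ of $X_n$ lies outside it. For large $m$ we have $E_mh(X_n)=E_mh(Y)\le q$. Together with \eqref{eq:tail}, this shows that the average of $\sum_kw_{n+1,k}h_k$ over some finite set of variants of $X_n$ is less than~$1$. One of these variants satisfies \eqref{eq:weights} for $n+1$, and we take it as~$X_n^*$.

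Let $X=\bigoplus_nX_n^*$. By lower semicontinuity, $t^A_{\Omega^A\rest k}(X)\le\liminf_n\tau_k(X^*_{<n})$. So \eqref{eq:weights} gives
\[ d_k^A(X)\le2\log_2(k+2)+\sum_ng_n(k). \]
Since $g_n=o(\psi)$ and $g_n\le2^{-n}\psi$ for each~$n$, the right side is $o(\psi(k))$.
\end{proof}

\subsection{Separations}

\begin{proposition}\label{prop:separate}
For gauges $\varphi$ and $\psi$, $\RR_\varphi$ implies $\RR_\psi$ on a cone if and only if $\varphi=O(\psi)$.
\end{proposition}

\begin{proof}
One direction is immediate. For the other, suppose that $\varphi\ne O(\psi)$, and let $A$ compute both gauges. We find an element of $\RR^A_\varphi\setminus\RR^A_\psi$.

Using $A$, choose numbers $k_i$ for $i\ge2$ such that $\varphi(k_i)\ge i\,\psi(k_i)>0$, $k_{i+1}\ge2k_i$ and $\psi(k_{i+1})\ge2\psi(k_i)$. Note that $\psi(k_i)\le k_i/2$. Let $S$ be the union of the intervals $[k_i-\psi(k_i),k_i)$, and let $s(k)=|S\cap[0,k)|$. Then $s(k_i)\ge\psi(k_i)$. If $k_i/2\le k\le k_{i+1}/2$, then $s(k)\le2\psi(k_i)\le2\varphi(2k)/i$. Hence $s=o(\varphi)$.

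For $W\in2^\w$, let $W_S$ be the subsequence of $W$ at the positions in~$S$. Let $X=(\Omega^A)_S$. From $A$ and $\Omega^A\rest k$ we can compute $X\rest{s(k)}$. So $d_k^A(X)\ge s(k)-O(1)$, and $X\notin\RR_\psi^A$.

Conditional on the value of $W\rest k$, the sequence $W_S$ is uniformly distributed on a cylinder of measure $2^{-s(k)}$. So the $A$-lower semicomputable function
\[ W\mapsto\sum_k(k+2)^{-2}\,2^{-s(k)}\,t^A_{W\rest k}(W_S) \]
has integral at most~$1$. It is therefore finite at the $A$-ML-random sequence~$\Omega^A$. Thus $d^A_k(X)\le s(k)+O(\log k)$, and $X\in\RR^A_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $n_i=2^{3^i}$. For $a\subseteq\w$, let $\psi_a(k)$ be the integer part of the largest of the numbers $\sqrt k$ and $\min\{k^2/n_i,\,n_i\}$, for $i\in a$. This is a gauge. We have $\psi_a(n_i)=n_i$ if $i\in a$, and $\psi_a(n_i)\le\sqrt{n_i}$ if $i\notin a$. Each single $i$ contributes a bounded function. So $\psi_a=O(\psi_b)$ if and only if $a\setminus b$ is finite. Let $\RR_a=\RR_{\psi_a}$, and apply Propositions \ref{prop:finite}, \ref{prop:countable} and~\ref{prop:separate}.
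\end{proof}

\begin{remark}
The same picture recurs at every hyperarithmetic level. Let $\alpha$ be a computable ordinal. If $X\in\MLR^{A^{(\alpha)}}$, then $(A\oplus X)^{(\alpha)}\equiv_\Tur A^{(\alpha)}\oplus X$; this is the relativisation of a result in \cite[\S2.3]{BGM}. It follows that $A\mapsto\RR_a^{A^{(\alpha)}}$ is again a van Lambalgen notion, and the proof of Proposition~\ref{prop:separate} separates these notions as before.
\end{remark}

\end{document}
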